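\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\pf}{\noindent{\bf Proof }}

\title[A question of van den Dries and roots of unity]{A question of
van den Dries\\ and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski and Peterzil found a first order sentence which holds in
the o-minimal structure of Lipshitz and Robinson but in no expansion
of the real field. We give a proof of their theorem which uses no
differentiation and no complex analysis. Our sentence asserts a single
functional equation, and it is refuted over the reals by multiplying
the equation along a finite orbit.
\end{abstract}

\maketitle

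An expansion of a real closed field is called {\em o-minimal} when its
definable subsets of the line are just the finite unions of points and
intervals. The classical examples either live on $\reals$, or come
from one that does by taking an elementary extension, naming
parameters and passing to a reduct. A sentence true in such an example
can always be satisfied over $\reals$. Van den Dries asked whether
this is a general phenomenon (see \cite{HP} for the history):
\vspace{3mm}

\noindent(*)\hspace{3mm}{\em Let $\phi$ be a sentence in the language
of ordered rings with some additional symbols, and suppose that $\phi$
has a model which is an o-minimal expansion of a real closed field.
Must some expansion of $\la\reals,<,+,\cdot\ra$, o-minimal or not, be
a model of $\phi$?}
\vspace{3mm}

Hrushovski and Peterzil \cite{HP} proved that the answer is no. Their
sentence says that near $0$ a function $F$ is complex differentiable
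and satisfies $F(z)=z^2F'(z)+z$. To verify it, they show that a
divergent series solution can be differentiated term by term over the
Puiseux series. To refute it over $\reals$, they use the theorem that
a complex differentiable function has a convergent Taylor series.
Cluckers, Lipshitz and Robinson \cite[Section 5]{CLR} later extended
the example to fields of higher rank. They work with the equation
$F(\beta z)=\alpha zF(z)+1$, again through the Taylor expansion of a
solution.

The sentence below puts no regularity condition on $F$. It exploits a
different feature of the real field: in $\complex$ there are roots of
unity other than $1$ arbitrarily close to $1$, while over the Puiseux
series there are none.

We use the same structure as \cite{HP}. Let
$$R=\bigcup_m\reals((t^{1/m}))$$
be the real closed field of Puiseux series, ordered so that $t$ is a
positive infinitesimal. For a formal series
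$p\in\reals[[\xi_1,\ldots,\xi_n]]$, let $f_p\colon R^n\to R$ be given
by substitution into $p$ on $[-t,t]^n$, and by $0$ elsewhere. Let
$\CM$ be the ordered field $R$ expanded by all the $f_p$, for all $n$.

\begin{theorem}[Lipshitz and Robinson \cite{LR}]\label{LR}
$\CM$ is o-minimal.
\end{theorem}

This is the only result we quote. As in \cite{HP}, its role is to make
$\CM$ relevant to (*). It is not used in the proof of
Theorem~\ref{main}.

Put $K=R(i)=\bigcup_m\complex((t^{1/m}))$, and write
$|x+iy|=\sqrt{x^2+y^2}$ for $x,y\in R$. Finitely many elements of $K$
of absolute value at most $t$ always lie in a common
$s\,\complex[[s]]$, with $s=t^{1/m}$. So evaluating a formal series at
such elements is the usual substitution of power series without
constant term. In particular, it respects sums, products and
composition, and it preserves the constant term.

Our sentence involves two $4$-ary function symbols $f_1,f_2$. We write
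$h=x_1+ix_2$ and $z=x_3+ix_4$, and let $F(h,z)$ stand for
$f_1(x_1,\ldots,x_4)+if_2(x_1,\ldots,x_4)$. Let $\phi(f_1,f_2)$ say:
\vspace{2mm}

{\em For some $r>0$, whenever $|h|<r$ and $|z|<r$ we have
$F(h,z)\neq0$ and}
\begin{equation}\label{eq}
F\bigl(h,(1+h)z\bigr)=(1+hz)\,F(h,z).
\end{equation}

\noindent After separating real and imaginary parts, this is a first
order sentence in $<,+,\cdot,f_1,f_2$.

\begin{theorem}\label{main}
\begin{enumerate}
\item There are $p_1,p_2\in\reals[[\xi_1,\ldots,\xi_4]]$ such that
$\phi(f_{p_1},f_{p_2})$ holds in $\CM$.
\item There are no functions $f_1,f_2\colon\reals^4\to\reals$ such
that $\phi(f_1,f_2)$ holds in $\la\reals,<,+,\cdot,f_1,f_2\ra$.
\end{enumerate}
\end{theorem}

\pf (1) For $n\geq1$, the polynomial $[n]=\bigl((1+\eta)^n-1\bigr)/\eta$
has constant term $n$, so it is invertible in $\reals[[\eta]]$. Put
$a_0=1$, $a_n=a_{n-1}/[n]$, and
$$p(\eta,\zeta)=\sum_{n\geq0}a_n(\eta)\,\zeta^n\in\reals[[\eta,\zeta]].$$
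By construction $(1+\eta)^na_n=a_n+\eta a_{n-1}$ for $n\geq1$, which
says that
\begin{equation}\label{formal}
p\bigl(\eta,(1+\eta)\zeta\bigr)=(1+\eta\zeta)\,p(\eta,\zeta).
\end{equation}
Write $p(\xi_1+i\xi_2,\xi_3+i\xi_4)=p_1+ip_2$, where $p_1,p_2$ have
real coefficients. Then $F=f_{p_1}+if_{p_2}$ satisfies
$F(h,z)=p(h,z)$ for $|h|,|z|\leq t$. Take $r=t/2$. If $|h|,|z|<r$ then
$|(1+h)z|<t$, so substituting $h,z$ in (\ref{formal}) gives
(\ref{eq}). Also $F(h,z)\neq0$, since its constant term is $1$.

(2) Suppose that $F\colon\complex^2\to\complex$ and a real $r>0$
witness $\phi$. Choose $N\geq2$ so large that $q=e^{2\pi i/N}$
satisfies $|q-1|<r$, and put $h=q-1\neq0$. Let $|z|<r$. Since $|q|=1$,
we may apply (\ref{eq}) at each of $z,qz,\ldots,q^{N-1}z$, and we get
$$F(h,z)=F(h,q^Nz)=P(z)\,F(h,z),\qquad
P(z)=\prod_{k=0}^{N-1}(1+hq^kz).$$
As $F(h,z)\neq0$, it follows that $P(z)=1$ for all $|z|<r$. This is
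impossible, because $P$ is a polynomial of degree $N$.\qed
\vspace{3mm}

By Theorems \ref{LR} and \ref{main}, the sentence $\phi$ has an
o-minimal model expanding a real closed field, and no model expanding
the real field. Hence (*) has a negative answer.
\vspace{3mm}

\noindent{\bf Two remarks } Neither of these is needed above.

1. The completeness of $\reals$ played no part. An Archimedean real
closed field is a subfield of $\reals$ containing the real and
imaginary parts of all roots of unity, so the proof of (2) refutes
$\phi$ in every expansion of such a field.

2. The sentence of \cite{HP} has two binary function symbols, and ours
can be put in that signature by letting $|z|$ determine $h$. Set
$$q(z)=\frac{1+i|z|^2}{1-i|z|^2},\qquad h(z)=q(z)-1.$$
Then $|q(z)|=1$, so $h(q(z)z)=h(z)$; also $|h(z)|\leq2|z|^2$. Let
$\phi'$ say that for some $r>0$ and all $|z|<r$,
$$G(z)\neq0\quad\text{and}\quad G\bigl(q(z)z\bigr)=\bigl(1+h(z)z\bigr)G(z).$$
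In $\CM$ this is satisfied, with $r=t/2$, by the definable function
$G(z)=F(h(z),z)$. Over $\reals$, the circle $|z|^2=\tan(\pi/N)$ lies
in the disc $|z|<r$ for large $N$, and on it $q(z)=e^{2\pi i/N}$. The
proof of (2) then gives $P=1$ on this infinite set, which is the same
contradiction.
\vspace{3mm}

The plan of solving an equation formally in $\CM$ and refuting it over
$\reals$ is due to Hrushovski and Peterzil, and a $q$-difference
equation was already used for this purpose in \cite{CLR}. The series
$p$ is the $q$-exponential of Euler and Jackson, with $q=1+\eta$, and
(\ref{formal}) is its standard functional equation (see \cite{KC}).
That periodic orbits can prevent a formal solution from being realized
is an old idea in dynamics, going back to Poincar\'e and to Cremer
\cite{Cr}. Our contribution is the observation that this obstruction
can replace the analytic part of the argument in \cite{HP}.

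\end{document}
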